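# Three affine potentials suffice: a short proof for two-phase parametric shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Fischer, Lachish and Yuster proved that a digraph whose edge weights are affine functions of one parameter can be preprocessed in $\tilde O(n^4)$ time so that single-source shortest paths, for any value of the parameter, take $O(m+n\log n)$ time. We give a one-page proof that cites only the Bellman–Ford and Dijkstra algorithms. We also give short proofs of their other two theorems, and reduce the preprocessing time of their additive approximation from $\tilde O(n^{3.5})$ to $O(n^3\log^2 n)$.

## 1. The theorem, previous work, and what is new

Let $G=(V,E)$ be a simple digraph with $n\ge2$ vertices and $m$ edges. Each edge $e$ has weight $w_x(e)=a_ex+b_e$, where $a_e$ and $b_e$ are arbitrary reals. Write $G(r)$ for the weighted graph at $x=r$. Call $r$ *valid* if $G(r)$ has no negative cycle. As in [1], arithmetic on reals has unit cost, and an invalid query need only be reported as invalid.

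**Theorem 1** ([1]). *After deterministic preprocessing in $O(n^4\log n)$ time, the following query can be answered in $O(m+n\log n)$ time. Given $r\in\mathbb R$ and a source, either report correctly that $r$ is invalid, or return the distances and a shortest-path tree from the source in $G(r)$.*

### Previous work

The only proof of Theorem 1 that I know of is the original one [1]. It has three stages.

1. It describes the endpoints of the valid range by a linear program with one constraint for each cycle.
2. It solves this program by citing Megiddo's technique for minimum ratio cycles [2]. The adaptation to slopes of both signs is left to the reader.
3. It constructs vertex potentials, with separate cases for a bounded range, a half-line and the whole line. The unbounded cases need an auxiliary graph weighted by the slopes.

Faster minimum ratio cycle algorithms are known, with running times $\tilde O(n^3)$ [3] and $\tilde O(m^{3/4}n^{3/2})$ [4]. They affect only the black box in stage 2. Shortest paths with real weights can now be computed from scratch in randomized $m^{1+o(1)}$ time [5]. That much harder result does not give the query bound of Theorem 1.

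### What is new

We never solve for the endpoints of the valid range. We find *some* initial segment of the range on which the Bellman–Ford labels are affine, and *some* final segment, and join the two by a chord. The query then tries the three resulting potentials.

The proof therefore needs no linear program, no ratio cycles and no slope graph. Bounded, unbounded and one-point ranges are covered by one argument. The empty range need not even be detected.

Two ideas are borrowed, and both are proved where they are used. Binary search over crossing points is due to Megiddo [2, 3]. Interpolation of potentials is from [1].

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 treat the other two theorems of [1].

### Textbook facts

A *potential* for real edge weights $w$ is a vector $h\in\mathbb R^V$ with $w(uv)+h_u-h_v\ge0$ for every edge $uv$. We use two standard facts [6, 7].

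**(Dijkstra, with Johnson's reweighting.)** If a potential exists, there is no negative cycle. Given a potential, single-source shortest paths take $O(m+n\log n)$ time.

**(Bellman–Ford.)** Define

$$h^0_v=0,\qquad h^{k+1}_v=\min\Big(\{h^k_v\}\cup\{h^k_u+w(uv):uv\in E\}\Big).\tag{1}$$

If there is no negative cycle, then $h^n$ is a potential. In $O(n^3)$ time one can find either this potential or a negative cycle.

## 2. Proof of Theorem 1

Let $F$ be the set of valid values. It is an interval, because the weight of each cycle is affine in $x$.

**Proposition.** *In $O(n^4\log n)$ time one can compute at most three affine maps $\mathbb R\to\mathbb R^V$ such that, at every $r\in F$, one of them gives a potential for $G(r)$.*

Theorem 1 follows at once. Given $r$, evaluate the maps and check each against all edges, in $O(m+n)$ time. If one gives a potential, run Dijkstra's algorithm. Otherwise $r$ is invalid.

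*Proof of the Proposition.* The procedure below meets its time bound on every input. If $F$ is empty, any output is correct, so assume $F\ne\emptyset$.

**A test.** Given $c\in\mathbb R$, one Bellman–Ford run on $G(c)$ decides whether $F$ meets $(-\infty,c]$. If there is no negative cycle, the answer is yes. Otherwise we obtain a cycle whose weight is negative at $c$ and nonnegative on $F$. Then $F$ lies to the left of $c$ if this weight has negative slope, and to the right of $c$ otherwise.

**The two ends.** Let $h^k(x)$ denote the vector (1) for $G(x)$. For $k=0,\dots,n$ we maintain a closed interval $I$, possibly unbounded, and an affine map $p$ such that

$$p=h^k\text{ on }I,\qquad I\text{ meets }F,\qquad\text{no point of }F\text{ lies to the left of }I.$$

Start with $I=\mathbb R$ and $p=0$.

On $I$, the label $h_v^{k+1}(x)$ is the minimum of a list of at most $n$ lines: $p_v(x)$, and $p_u(x)+w_x(uv)$ for $uv\in E$. Cut $I$ into closed pieces at every interior point where two distinct lines in the same list cross. There are at most $n^3$ cuts in all.

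Sort the cuts, and use binary search with the test to find the leftmost piece that meets $F$. This piece is the new $I$. In each list, a line that is lowest at one interior point of the piece is lowest on the whole piece. This line is the new $p_v$, and the invariant is restored.

A round consists of one sort, $O(\log n)$ tests and $O(n^3)$ further work. All $n$ rounds therefore take $O(n^4\log n)$ time. At the end, $p(r)=h^n(r)$ is a potential for every $r\in I\cap F$.

The mirror-image procedure gives a closed interval $J$ that meets $F$ and has no point of $F$ to its right. It also gives an affine map $q$ that is a potential at every point of $J\cap F$.

**The chord.** Let $s=\sup I$ and $t=\inf J$. Output $p$, $q$ and, if $s<t$, the map

$$g(x)=\frac{(t-x)\,p(s)+(x-s)\,q(t)}{t-s}.$$

Let $r\in F$. If $r\in I\cup J$, then $p(r)$ or $q(r)$ is a potential. Otherwise $s<r<t$. The interval $F$ contains $r$ and meets both $I$ and $J$, so it contains $s$ and $t$. Hence, for every edge $uv$, the affine function $w_x(uv)+g_u(x)-g_v(x)$ is nonnegative at $s$ and at $t$. It is therefore nonnegative at $r$, so $g(r)$ is a potential. ∎

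## 3. Polynomial weights

Now let the weights be polynomials of degree at most $d\ge1$. Let $f(d)\ge d$ be the time needed to find the intersection points of two such polynomials.

The second theorem of [1] answers distance queries in $O(\log^2n)$ time for fixed $d$. Its preprocessing time is $n^{(O(1)+\log f(d))\log n}$, and its advice has size $n^{(O(1)+\log d)\log n}$.

We prove it by cutting as in Section 2 and keeping every piece. The doubling argument goes back to Gusfield; see Gajjar and Radhakrishnan [8], who also bound the number of shortest paths for polynomial weights. The simplification over [1] is that all vertex pairs share one partition, so piecewise polynomial functions never have to be merged.

**Theorem 2.** *With preprocessing time $f(d)(dn)^{O(\log n)}$ and advice of size $(dn)^{O(\log n)}$, the distance from $u$ to $v$ in $G(r)$, possibly $\pm\infty$, can be returned in $O(d+\log n\log(dn))$ time for any $u,v,r$.*

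*Proof.* Let $D_k(u,v)$ be the minimum weight of a $u$–$v$ walk with at most $2^k$ edges, as a function of $x$. It is identically $+\infty$ if there is no such walk. Then

$$D_{k+1}(u,v)=\min_{z\in V}\big(D_k(u,z)+D_k(z,v)\big).\tag{2}$$

We maintain a sorted partition of $\mathbb R$ into *cells*, each a point or an open interval. On each cell, every finite entry of $D_k$ is a known polynomial of degree at most $d$. For $k=0$ there is one cell.

Within a cell, (2) gives each pair $(u,v)$ a list of at most $n$ polynomials. Cut the cell at the roots of all listed polynomials and of all differences of two polynomials in the same list, ignoring those that vanish identically. This yields at most $2dn^2\binom{n+1}2+1\le2dn^4$ cells. On each of them, every finite entry of $D_{k+1}$ is a single polynomial of constant sign, found by evaluating its list at one point.

After $L=\lceil\log_2n\rceil$ rounds there are at most $(2dn^4)^L$ cells. The work per cell is $f(d)(dn)^{O(1)}$.

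Simple paths and simple cycles have at most $2^L$ edges. So the distance from $u$ to $v$ is $-\infty$ exactly when some $z$ has $D_L(z,z)<0$ with $D_L(u,z)$ and $D_L(z,v)$ finite. Otherwise the distance is $D_L(u,v)$. Which case holds is constant on each final cell, so we tabulate the answer for every cell and pair.

A query locates $r$ by binary search and evaluates one polynomial. Recording the minimizers in (2) also gives the paths. ∎

**Remark.** Squaring, as in [3], also lowers the preprocessing time of Theorem 1 to $O(n^3\log^2n)$. Add a source with zero-weight edges to all vertices, and run Section 2 with (2) in place of (1). After $O(\log n)$ rounds, the source's row is a potential at valid points. Cut only at the breakpoints of each list's lower envelope. A list has $O(n)$ of these, computable in $O(n\log n)$ time, so a round still costs $O(n^3\log n)$.

## 4. Additive approximation

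We return to affine weights. The third theorem of [1] is the statement below with preprocessing time $\tilde O(n^{3.5})$. The bound $\gamma$ applies to the slopes, as in the proof in [1]; the statement there interchanges the letters $a$ and $b$.

**Theorem 3.** *Fix $\varepsilon,\gamma>0$ and $\alpha<\beta$. Suppose that every $r\in[\alpha,\beta]$ is valid and that $|a_e|\le\gamma$ for all $e$. Randomized preprocessing in $O(n^3\log^2n)$ time achieves the following with probability at least $1-2/n^2$. For all $r\in[\alpha,\beta]$ and all $u,v$ with $v$ reachable from $u$, a query returns in $O(1)$ time a pointer to a $u$–$v$ walk and its weight in $G(r)$. This weight exceeds the distance by at most $\varepsilon$.*

As in [1], a query rounds $r$ to a table index, and the walk is a concatenation of two paths. Erasing its cycles cannot increase its weight.

The proof in [1] builds and analyses two different structures, one for short paths and one for long paths. We use one rule at every scale: *give each edge its maximum weight over a parameter interval*. The weight of any walk is then an upper bound on its true weight throughout the interval, however many edges it has. Sampling vertices to hit long paths is the standard idea of Ullman and Yannakakis [9], also used in [1].

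*Proof.* Put $M=\lceil2\gamma(\beta-\alpha)/\varepsilon\rceil$ and $L=\lceil\log_2n\rceil$. At level $k=0,\dots,L$, divide $[\alpha,\beta]$ into $2^kM$ equal closed cells. Each cell of level $k\ge1$ is half of a *parent* cell. For a cell $I$ of level $k$, let $w_I(e)=\max_{x\in I}w_x(e)$. Then

$$w_r(e)\le w_I(e)\le w_r(e)+\varepsilon/2^{k+1}\qquad(r\in I).\tag{3}$$

Compute potentials at $\alpha$ and $\beta$. Their chord gives a potential at every $r\in[\alpha,\beta]$, and hence by (3) a potential for every $w_I$.

**Construction.** For $k=0,\dots,L$ in turn, draw a sample $H_k$ of $\lceil10n\ln(Mn)/2^k\rceil$ independent uniform vertices. For every cell $I$ of level $k$, do the following.

1. For every $z\in H_k$, compute shortest-path trees into and out of $z$ under $w_I$. Record the affine weight function of each tree path.
2. For every pair $(u,v)$, consider the tree walks $u\to z\to v$ for $z\in H_k$, together with the walk stored for $(u,v)$ at the parent cell. Among those that exist, let $Q_I$ be one whose maximum weight over $I$ is least. Store a pointer to it and its affine weight function.

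Each pair $(I,z)$ costs $O(n^2)$ time, and each level has $O(n\log n)$ such pairs. The total time is $O(n^3\log^2n)$.

A query finds a cell $J$ of level $L$ containing $r$ and returns $Q_J$ and $w_r(Q_J)$. If no walk is stored, it returns $+\infty$.

**Correctness.** For each cell $J$ of level $L$ and each reachable pair $(u,v)$, fix in advance a simple shortest $u$–$v$ path $P$ under $w_J$. Let $P$ have $\ell$ vertices, and choose $k$ with $2^{k-1}<\ell\le2^k$. The sample $H_k$ misses $P$ with probability at most

$$\exp\big(-10\,\ell\ln(Mn)/2^k\big)\le(Mn)^{-5}.$$

There are at most $2Mn^3$ such paths, so with probability at least $1-2/n^2$ each is hit by its sample. Assume this happens.

Let $I$ be the cell of level $k$ containing $J$. Let $r\in J$, and let $P^*$ be a simple shortest $u$–$v$ path in $G(r)$. Then

$$w_r(Q_J)\le\max_{x\in I}w_x(Q_I)\le w_I(P)\le w_J(P)+\frac\varepsilon2\le w_J(P^*)+\frac\varepsilon2\le w_r(P^*)+\varepsilon.$$

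The five inequalities hold for these reasons, in order.

1. Every cell considers its parent's walk.
2. $P$ passes through some $z\in H_k$, and the tree walk through $z$ has $w_I$-weight at most $w_I(P)$.
3. $P$ has fewer than $2^k$ edges, and (3) gives $w_I(e)\le w_J(e)+\varepsilon/2^{k+1}$.
4. $P$ is shortest under $w_J$.
5. $P^*$ has fewer than $2^L$ edges, and (3) applies to $J$. ∎
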